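# Simulation Problems Between One-Counter Automata and One-Counter Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-counter automaton (OCA) can test its counter for zero, while a one-counter net (OCN) cannot. Simulation is undecidable between two OCAs and PSPACE-complete between two OCNs. We show that strong and weak simulation are PSPACE-complete as soon as one of the two systems is a net, whichever one it is. The relation is semilinear, and a description of it can be computed in polynomial space.

## 1. Introduction

The decidability of simulation on one-counter systems depends on zero tests. If both systems have them, the problem is undecidable [JMS99]. If neither does, it is decidable [AČ98, JMS99], and so is weak simulation, which abstracts from internal steps [HMT13].

Hofman, Lasota, Mayr and Totzke [HLMT16] proved that both problems on nets are in PSPACE, matching the lower bound of Srba [Srb09]. Their main tool is a quantitative Belt Theorem: the border of the relation stays close to a line with small rational slope. Jančar, Osička and Sawa [JOS23] later gave a simpler proof of that theorem and showed EXPSPACE-completeness for binary updates.

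Much less is known when exactly one system has zero tests. The closest work is that of Abdulla et al. [AAH+14]. They show that strong simulation of an OCA by an OCN is semilinear, and deduce decidability from two semi-decision procedures. Their argument neither computes the relation nor gives a complexity bound. These two questions are posed in [HLMT16], together with simulation of an OCN by an OCA and weak simulation in both directions. To our knowledge, even decidability has remained open for the last three problems.

**Our contribution.** We show that all four mixed problems are PSPACE-complete, and we compute the relations. The main theorem of [HLMT16] thus extends to every case that is not ruled out by undecidability. New results are in bold.

| Simulated | Simulating | Strong | Weak |
|---|---|---|---|
| OCN | OCN | PSPACE-complete [HLMT16] | PSPACE-complete [HLMT16] |
| OCA | OCN | **PSPACE-complete** (decidable by [AAH+14]) | **PSPACE-complete** |
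| OCN | OCA | **PSPACE-complete** | **PSPACE-complete** |
| OCA | OCA | undecidable [JMS99] | undecidable [JMS99] |

Section 2 states the results and outlines the proof. Section 3 reduces the problems to one kind of game. Section 4 proves the main quantitative bound, and Section 5 turns it into an algorithm. Section 6 concludes.

## 2. Statement of the Result

An *OCA* consists of a finite set $Q$ of states, a finite alphabet $\mathrm{Act}$, and transitions
$$\delta_0\subseteq Q\times \mathrm{Act}\times\{0,1\}\times Q,\qquad \delta_+\subseteq Q\times \mathrm{Act}\times\{-1,0,1\}\times Q .$$
There is a step $pm\xrightarrow{a}q(m+d)$ if $(p,a,d,q)\in\delta_0$ and $m=0$, or if $(p,a,d,q)\in\delta_+$ and $m>0$. The OCA is an *OCN* if $\delta_0$ consists exactly of the transitions in $\delta_+$ with $d\ge0$.

For the internal action $\tau$, let $\overset{\tau}{\Rightarrow}$ be $(\xrightarrow{\tau})^*$. For $a\ne\tau$, let $\overset{a}{\Rightarrow}$ be $\overset{\tau}{\Rightarrow}\xrightarrow{a}\overset{\tau}{\Rightarrow}$. *Weak simulation* $\preceq$ is the largest relation such that, whenever $s\preceq s'$ and $s\xrightarrow{a}u$, there is a weak step $s'\overset{a}{\Rightarrow}u'$ with $u\preceq u'$. In the usual game, *Spoiler* chooses the steps and *Duplicator* the answers. Strong simulation is the special case in which no action is internal.

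> **Weak Simulation Problem, One Side Without Zero Tests**
>
> *Input:* Two OCAs, at least one of which is an OCN, and configurations $pm$ and $p'm'$ of them, with $m,m'$ in binary.
>
> *Question:* Does $pm\preceq p'm'$ hold?

**Theorem 1.** *This problem is PSPACE-complete. So is its restriction to strong simulation. Both statements hold whichever of the two systems is required to be a net.*

Hardness is inherited from nets [Srb09]. The upper bound comes with a description of the whole relation. Write $y$ for the counter of the net and $x$ for the other counter. The relation is monotone in $y$, so it is given by *thresholds*
$$f_{p,p'}(x)=\min\{y: px\preceq p'y\}\qquad\text{or}\qquad f_{p,p'}(x)=\min\{y: py\not\preceq p'x\},$$
according to whether the net is the second or the first system. Here $\min\emptyset=\infty$.

**Theorem 2.** *For systems of total size $n$, every finite threshold is at most $2^{\mathrm{poly}(n)}(x+1)$. There are $x_1,t\le 2^{\mathrm{poly}(n)}$, with $t\ge1$, such that*
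$$f_{p,p'}(x+t)=f_{p,p'}(x)+\beta t\qquad(x\ge x_1),$$
*where $\beta\ge0$ depends only on $p$, $p'$ and $x\bmod t$. The thresholds, and this exponentially large semilinear description of $\preceq$, are computable in polynomial space.*

*Remark 1.* One-counter energy games with one energy dimension reduce in logarithmic space to simulation of an OCA by an OCN, with the credit as the net's counter [AAH+14, Section III]. Hence their fixed and unknown initial credit problems are both in PSPACE.

**Outline of the proof.** The set of places where the threshold is finite is periodic, with an exponential period. After unfolding this period, the Belt Theorem for nets applies. It determines all thresholds up to one additive term $G$, the largest finite threshold for small $x$. The difficulty is to bound $G$. Zero tests feed the thresholds for small $x$ back into the game, and these in turn depend on excursions to arbitrarily large $x$.

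Suppose that $G$ is too large. Then a wide gap separates the thresholds close to $G$ from all others. We show that the thresholds above the gap follow straight lines for a long distance. On this stretch we find a segment that can be repeated. By repeating it many times, one player beats a winning strategy of the other, which is absurd.

Several ingredients are borrowed:

- The comparison of repeated patterns of finite thresholds comes from [AAH+14].
- The $\omega$-transitions and the rollback of cycles come from [HMT13, HLMT16].
- Running two winning strategies side by side is the "vector travel" of [JOS23].
- Separating cycles by a line follows [CV13, JLS15].
- Splitting numbers into small and large ones at a gap is in the tradition of [Rac78].

The main new steps are Lemmas 9–13 and the repetition argument in Section 4.5.

## 3. Preliminaries

### 3.1 Threshold Games

A *threshold game* has a set of $K$ states, divided between *Eve* and *Adam*. Some states are *odd*.

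- Adam's transitions change a counter $x\in\mathbb N$ by at most one. Each is enabled either when $x=0$ or when $x>0$.
- Eve's transitions are always enabled. They change a counter $y$ by at most one, or they are *$\omega$-transitions*, which add a natural number of her choice to $y$.

The owner of the current state chooses the transition. Eve wins a play if $y$ never becomes negative and either Adam gets stuck, or the play is infinite and visits odd states finitely often. Otherwise Adam wins. We use two kinds of games.

- **Kind I.** Eve is Duplicator. No state is odd, and no cycle consists of Eve's states only.
- **Kind II.** Eve is Spoiler. The odd states are exactly her states, and there are no $\omega$-transitions.

In both kinds, an infinite play with $y\geq 0$ is won by Duplicator iff it visits Spoiler's states infinitely often. We assume that Adam has a state $\bot$ without transitions.

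A *position* $z=(q,x)$ lies in *column* $x$, and columns grow to the right. A *configuration* is a pair $(z,y)$. The *value* $f(z)\in\mathbb N\cup\{\infty\}$ is the least $y$ from which Eve wins. By determinacy and monotonicity, Eve wins if $y\ge f(z)$ and Adam wins if $y<f(z)$. Each winning strategy preserves the respective inequality.

**Lemma 3.** *From two OCAs, one of which is a net, one can construct in polynomial time a threshold game with states $(p,p')$ such that $f((p,p'),x)=f_{p,p'}(x)$.*

*Proof.* For an action $a$, take two layers, each a copy of Duplicator's states with their $\tau$-transitions. Let the $a$-transitions lead from the first layer to the second. If $a=\tau$, also join the two copies of each state by a transition of effect $0$. Weak $a$-steps are the runs from the first layer to the second.

If Spoiler has the net, we use kind II. Eve chooses a transition of the net. Adam then follows the layered graph for its action, one transition at a time, and may hand back control in the second layer. If he never does, he loses.

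If Duplicator has the net, we use kind I. Adam chooses a transition of the OCA. Let $n$ be the number of vertices of the layered graph. Eve follows at most $n$ of its edges and then stops in the second layer. Alternatively, if her path ends with a cycle of positive effect, she may take an $\omega$-transition to any second-layer vertex reachable in the graph. Polynomially many states suffice to count the edges and to guess and check the cycle.

Each such answer is matched by a weak step with at least the same final counter value, obtained by iterating the cycle if there is one. Conversely, scan a weak step, delete simple cycles of non-positive effect as they close, and stop at the first positive one. This gives an answer for Eve with at least the same final value. Larger values only help Duplicator, so the winner is unchanged. ∎

### 3.2 Known Results

**Fact A** (Belt Theorem for weak simulation; [HLMT16], Lemma 11 and Theorems 13 and 58). *For two OCNs of total size $n$ and states $p,p'$, there are $e\le\mathrm{poly}(n)$ and a nonzero vector $(\rho,\rho')\in\{0,\dots,e\}^2$ such that, for all $m,m'\in\mathbb N$ and all real $r>0$:*

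- *if $m<r\rho-e$ and $m'>r\rho'+e$, then $pm\preceq p'm'$;*
- *if $m>r\rho+e$ and $m'<r\rho'-e$, then $pm\not\preceq p'm'$.*

A *two-dimensional energy game* is played on a finite graph without dead ends, with edge weights in $\mathbb Z^2$. Eve must keep the initial credit plus the accumulated weight non-negative in both coordinates.

**Fact B.** *Consider such a game with $n$ vertices and weights of absolute value at most $W$, and fix an initial vertex. If Eve wins with some credit, then she wins with credit $\mathrm{poly}(n,W)$ in both coordinates* [JLS15, Section 3]. *Otherwise Adam has a memoryless strategy that wins against every credit* [BJK10, Lemma 19; see also VCD+15].

We also use positional determinacy of parity games on countable graphs [Zie98], and the fact that reachability in OCAs is in NL (see [CCH+19]).

### 3.3 Tight Steps

Let $z\to z'$ be a step that changes $y$ by $dy$, and let $0<f(z)<\infty$. If $z$ is Adam's, then $f(z')\le f(z)$. If $z$ is Eve's, then
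$$f(z')\ge f(z)+dy, \tag{1}$$
and every $\omega$-step from $z$ leads to the value $\infty$. Otherwise she would win from $f(z)-1$. Call a step other than an $\omega$-step *tight* if $f(z')=f(z)+dy$.

**Lemma 4.** *One can choose a tight step $\sigma(z)$ at every position $z$ of Adam with $0<f(z)<\infty$ so that the following holds. Let $\mathcal T$ be the graph on the positions of finite value whose edges are these steps and all tight steps of Eve from positions of positive value. Then every infinite path of $\mathcal T$ visits odd states infinitely often, and from every position of $\mathcal T$ some path leads to the value $0$.*

*Proof.* Consider the game on positions in which only tight steps are allowed. Adam wins it by reaching the value $0$, by Eve getting stuck, or by visiting odd states infinitely often.

He wins this game from every $z$ with $0<f(z)<\infty$, by using his winning strategy from $(z,f(z)-1)$. Indeed, as long as Eve's steps are tight, $y=f-1$ holds, and his own steps are then tight too. Let $\sigma$ be a positional strategy that wins from all these positions. This gives the first claim.

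Now play $\sigma$ against Eve's winning strategy from $(z,f(z))$. By (1), her steps are tight until the value $0$ is reached. Before that, neither player gets stuck, and by the first claim the play cannot go on forever. ∎

**Corollary 5.** *Every finite value in columns $a,\dots,b$ is within $K(b-a+1)$ of $0$ or of a finite value in column $a$ or $b$. If $a=0$, column $a$ is not needed.*

*Proof.* Follow a simple path of $\mathcal T$ to the value $0$, stopping early at column $b$, or at column $a$ if $a>0$. Each step changes $f$ by at most one. ∎

### 3.4 Normal Form

**Lemma 6.** *Let $X=(K+2)^K+1$. There are $x_0,P\ge1$ with $x_0+P\le X$ such that, for all $q$ and all $x\ge x_0$, the values $f(q,x)$ and $f(q,x+P)$ are both infinite or differ by at most $2K(X+1)$.*

*Proof.* Label each position in columns $1,\dots,X$ by $\infty$ or by one of the at most $K+1$ numbers that Corollary 5 provides for $a=0$ and $b=X$. Two columns $x_0<x_0+P$ receive the same labels. This proves the claim for $x=x_0$.

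For larger $x$, Eve copies a winning strategy from one of the two positions to the other, with $2K(X+1)$ added to $y$. She does so until the copied play reaches column $x_0$ or $x_0+P$, respectively. Until then the same transitions are enabled in both plays, and at that point her configuration is winning. ∎

Until the end of Section 5.1 we subtract $x_0$ from all column numbers. The columns $x\ge0$ form the *tail*, in which zero tests play no role.

The *type* of a tail position $(q,x)$ is $(q,x\bmod P)$. Let $V$ be the set of types of finite value, so that $|V|\le KP$. We write $(v,x)$ for a position of type $v$.

Adam's steps within the tail never leave $V$. We delete Eve's steps that leave $V$, since they lose. We redirect her $\omega$-steps into $V$ to $\bot$, with effect $0$, since they win. This changes no value. It gives a finite *tail graph* on $V$, in which every edge, and hence every path, has a displacement $(dx,dy)$.

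Finally, let
$$G=\text{the largest finite value in the columns }x<P .$$

## 4. Bounding the Belts

This section proves the following bound.

**Theorem 7.** $G\le 2^{\mathrm{poly}(K)}$.

### 4.1 Belts at Infinity

**Lemma 8.** *There are an integer $\Lambda\le2^{\mathrm{poly}(K)}$ and, for $v\in V$, rationals $\beta_v\ge0$ with numerator and denominator less than $\Lambda$, such that*
$$\beta_vx-\Lambda\ \le\ f(v,x)\ \le\ \beta_vx+\Lambda+G. \tag{2}$$

*Proof.* Let $f^0$ be the value of the game on the tail graph in which reaching column $0$ wins for Eve. Then $f^0\le f\le f^0+G$. We encode this game as a weak simulation problem for two nets, with counters $y$ and $x-1$, using the standard technique of defender's forcing.

Spoiler's net has states $s_0,s_1$ and a transition $s_1\to s_0$ with a fresh label $\#$ and effect $0$. For each edge $e$ that leaves a type of Spoiler, it has a transition $s_0\to s_1$ with label $e$ and the effect of $e$.

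Duplicator's net has the states $V$, a copy $\bar u$ of each type $u$ of Spoiler, and a state $\top$ that loops on every action. Duplicator's edges become $\tau$-transitions with the same effect. The remaining transitions have effect $0$:

- a transition $u\to\bar u$ labelled $\#$;
- for each label $e$, a transition from $\bar u$ to the target of $e$ if $e$ leaves $u$, and to $\top$ otherwise.

To answer $\#$, Duplicator must complete his sequence of moves and commit to some $\bar u$. Spoiler must then choose an edge that leaves $u$. Steps that lose at once in the game are disabled in the nets. So Duplicator wins from type $v$ iff $v$ weakly simulates $s_1$, with the corresponding counter values.

The nets have size polynomial in $KP$. Apply Fact A. The component of $(\rho,\rho')$ that belongs to Adam's counter is nonzero, since otherwise $f^0(v,x)$ would be infinite for large $x$. Let $\beta_v$ be Eve's component divided by Adam's. Then $|f^0(v,x)-\beta_vx|\le\mathrm{poly}(KP)$. ∎

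Enlarge $\Lambda$ so that it is at least $20$, $KP$, $x_0+P$ and the bound in Lemma 6. Then
$$|f(v,x)-f(v,x')|\le\Lambda|x-x'|. \tag{3}$$
Put
$$\Gamma=\{a/b: a,b\in\mathbb Z,\ |a|\le\Lambda,\ 1\le b\le\Lambda\},\qquad \varepsilon=\Lambda^{-2},\qquad \Delta=\Lambda^6 .$$
The set $\Gamma$ has at most $3\Lambda^2$ elements, and any two of them differ by at least $\varepsilon$. It contains every $\beta_v$, and the slope $dy/dx$ of every simple cycle with $dx\neq0$.

For a real $\theta$, we define the *$\theta$-level* $\ell_\theta$ of three kinds of objects:

- for a configuration, it is $y-G-\theta x$;
- for a position, it is $\ell_\theta(v,x)=f(v,x)-G-\theta x$;
- for a path, it is $dy-\theta\,dx$.

For $\gamma\in\Gamma$, one step changes the $\gamma$-level by at most $\Lambda$, and any two distinct $\gamma$-levels differ by at least $1/\Lambda$.

### 4.2 Rollbacks

The next lemma says that once the values of a type are close to a line through the point $(0,G)$, they never fall far below that line again.

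**Lemma 9.** *Let $\gamma\in\Gamma$ and $\ell_{\gamma-\varepsilon}(v,x)\ge\Delta$. Then $\ell_\gamma(v,x')\ge\ell_\gamma(v,x)-\Delta$ for all $x'\ge x$.*

*Proof.* Call a path *monotone* if, for each type, the pairs ($\gamma$-level, column) at its successive visits are lexicographically non-decreasing. We first show that every monotone path $\pi$ satisfies
$$\ell_{\gamma-\varepsilon}(\pi)\ge-3\Lambda^2. \tag{4}$$

By repeatedly jumping to the last visit of the current type and then taking one step, we see that $\ell_\gamma(\pi)\ge-\Lambda^2$. This proves (4) if $dx\ge0$.

Suppose $dx=-n<0$. Consider the first visits to the $n+1$ columns between the two ends of $\pi$. Some type occurs at least $n/\Lambda$ times among them. Its successive occurrences lie further and further left, so each raises the $\gamma$-level by at least $1/\Lambda$. The parts of $\pi$ before and after these occurrences lose at most $\Lambda^2$ each. Hence $\ell_\gamma(\pi)\ge\varepsilon n-3\Lambda^2$, which is (4).

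Now suppose that the lemma fails for some $x'>x$. We run two plays through the same types.

- In the *real* play, Eve follows a winning strategy from $(v,x',f(v,x'))$.
- In the *virtual* play, Adam follows a winning strategy from $(v,x,f(v,x)-1)$.

Each chosen edge is used in both plays. Whenever a step destroys the monotonicity of the virtual play, we *roll back* that play to its previous visit of the current type. It then remains monotone and consistent with Adam's strategy.

Let $\delta$ be the real column minus the virtual column. Let $g$ be the virtual $\gamma$-level minus the real one. Then
$$y_{\rm real}-y_{\rm virt}=\gamma\delta-g .$$
Initially $\delta>0$ and $g>\Delta-1$. Only rollbacks change these two numbers. A deleted segment has $\ell_\gamma\le0$, and by (4) it has $\ell_{\gamma-\varepsilon}\ge-4\Lambda^2$. So a rollback does not decrease $g$, and it decreases $\delta$ by at most $4\Lambda^4$. We make four observations.

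1. *The virtual $(\gamma-\varepsilon)$-level always exceeds $\Lambda$.* This follows from (4) and the hypothesis. The virtual configuration is winning for Adam. So it never lies in column $0$, where $f\le G$. Moreover, by (2), its type $u$ always has $\beta_u\ge\gamma$.

2. *We always have $\delta>0$.* At the first violation we would have $|\delta|\le4\Lambda^4$. The real configuration is winning for Eve and the virtual one for Adam, so (3) gives $y_{\rm real}-y_{\rm virt}>-\Lambda|\delta|$. Hence $g<2\Lambda|\delta|\le8\Lambda^5$, a contradiction.

3. *The virtual $y$ is never negative.* Otherwise observation 1 gives $\gamma-\varepsilon<0$, and so $\gamma\le0$. Then $y_{\rm real}<y_{\rm virt}<0$, which is impossible.

4. *We always have $g\le G+2\Lambda$.* This follows from (2), $\beta_u\ge\gamma$ and $\delta>0$.

Neither player gets stuck, so the process is infinite. Each rollback either increases $g$ by at least $1/\Lambda$, or keeps $g$ and decreases $\delta$. By observations 2 and 4 there are only finitely many rollbacks. After the last one, the two plays visit the same infinite sequence of states. But Eve wins one of them and Adam the other. ∎

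Define the *offset* of a type by $o_v=\liminf_{x\to\infty}\ell_{\beta_v}(v,x)$. It is finite by (2).

**Lemma 10.** *The types can be divided into at most $2K+1$ groups such that, within a group, the slopes $\beta_v$ are equal and the offsets differ by at most $\Lambda^7$.*

*Proof.* By (2), Lemma 9 applies with $\gamma=\beta_v$ at all large $x$. So $|\ell_{\beta_v}(v,x)-o_v|\le\Delta$ for all large $x$.

Apply Corollary 5 to the columns $X,\dots,X+P$ for a large $X$. Group the types according to the at most $2K+1$ numbers it provides. Two types $u,v$ in one group satisfy
$$|(\beta_u-\beta_v)X+o_u-o_v|\le\Lambda^7 .$$
For large $X$ this forces $\beta_u=\beta_v$, and then $|o_u-o_v|\le\Lambda^7$. ∎

### 4.3 A Gap

Let $c=\Lambda^\kappa$, where $\kappa\ge8$ is an absolute constant fixed in Lemma 12. Put
$$B=2^{K^2}\Lambda^{16K+4},\qquad D_i=3c\,(\Lambda^{15K+7}B)^i .$$
We prove that $G<D_{6K+5}$, which gives Theorem 7. **For the rest of Section 4, assume that $G\ge D_{6K+5}$.**

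Consider all offsets, together with the numbers $f(z)-G$ for the positions $z$ of finite value in columns $x<P$. By Corollary 5 and Lemma 10, they form at most $3K+2$ groups of diameter at most $\Lambda^7$. Each group meets at most two of the intervals $(-D_{i+1},-D_i)$. So one of these intervals with $0\le i\le6K+4$ contains none of the numbers. For this $i$, let
$$D=D_i,\qquad R=BD,\qquad M=D_{i+1}=\Lambda^{15K+7}R\le G .$$

A position of finite value in a column $x<P$ is *high* if its value is at least $G-D$. Otherwise it is *low*, and its value is at most $G-M$. Each type, and each position of that type, inherits this classification from its first position in the tail. By (3),
$$f(v,x)\ge G-D-\Lambda x\quad(v\text{ high}),\qquad f(v,x)\le G-M+\Lambda x\quad(v\text{ low}). \tag{5}$$
In particular, in columns $x\le R$, high positions have positive value, and no tight step joins a high position to a low one.

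For $\gamma\in\Gamma$, let $Z_\gamma$ be the set of types with $\liminf_x\ell_\gamma(v,x)\le-M$. The gap, together with (2), gives
$$v\notin Z_\gamma\ \Longrightarrow\ \ell_\gamma(v,x)\ge-D-1\ \text{ for all large }x. \tag{6}$$
Lemma 9 gives
$$v\in Z_\gamma\ \text{ and }\ \ell_{\gamma-\varepsilon}(v,x)\ge\Delta\ \Longrightarrow\ \ell_\gamma(v,x)\le\Delta-M. \tag{7}$$

### 4.4 Belts Above the Gap

We assign a slope $\alpha_v\in\Gamma$ to every high type, so that its values stay near the line $G+\alpha_vx$ up to column $R$. Lower bounds come from the following objects.

Fix an assignment $\alpha$ and a slope $\gamma\in\Gamma$. A *$\gamma$-trap* is a set $Y$ of high types, together with one chosen edge at each of Adam's types in $Y$, that satisfies (T1)–(T3) below. Paths in $Y$ may use the chosen edges and all of Eve's edges.

- **(T1)** Each such edge from $Y$ leads into $Y$ or to a high type $u$ with $\alpha_u\ge\gamma$.
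- **(T2)** Every simple cycle in $Y$ has $\ell_\gamma\le0$. No nonempty closed walk in $Y$ with displacement $(0,0)$ avoids the odd states.
- **(T3)** At least one of the following holds:
  - (a) $Y\cap Z_\gamma=\emptyset$;
  - (b) $\beta_v\ge\gamma$ on $Y$, and every simple cycle in $Y$ with $dx>0$ has $\ell_\gamma<0$;
  - (c) every cycle in $Y$ has $dx=0$.

Start with $\alpha_v=-\Lambda$ for all high types. While some $\gamma$-trap contains a type $v$ with $\alpha_v<\gamma$, replace $\alpha_u$ by $\max(\alpha_u,\gamma)$ for all $u$ in that trap. The process stops after at most $3\Lambda^3$ rounds. From now on $\alpha$ is the final assignment, so that
$$\text{no }\gamma\text{-trap contains a type }v\text{ with }\alpha_v<\gamma. \tag{8}$$

**Lemma 11.** *For every high type $v$ and every $x\ge0$ we have $\ell_{\alpha_v}(v,x)\ge-2D$. The assignment $\alpha$ takes at most $K+1$ values.*

*Proof.* We maintain the invariant $\ell_{\alpha_v}(v,x)\ge-s$. By (5) it holds initially with $s=D+2$. We show that one round increases $s$ by at most $\Lambda^2$. This suffices, because $D+2+3\Lambda^5\le2D$.

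Let $Y$ be the $\gamma$-trap used in the round. Suppose that Eve wins from a configuration with type in $Y$ and $\gamma$-level below $-s-\Lambda^2$. Let Adam play the chosen edges against her winning strategy.

By (T2), the $\gamma$-level stays below $-s$ while the play is in $Y$, and also on a step that leaves $Y$. All configurations of the play are winning for Eve. So the play cannot leave $Y$, by (T1) and the invariant. It cannot reach column $0$, by (5). It is therefore infinite, with finitely many odd states.

If $x$ is bounded, then so is $y$. A configuration then repeats after the last odd state, contrary to (T2). So $x$ is unbounded, which excludes (c). Case (a) contradicts (6). In case (b) the $\gamma$-level tends to $-\infty$, which contradicts (2). This proves the invariant.

For the second claim, let $\gamma>-\Lambda$ be a final slope. We show that the types with final slope $\gamma$ contain a cycle with $dx\ne0$. Suppose they do not. The first claim and (2) give $\gamma<\Lambda$, so $\gamma$ has a successor $\gamma^+$ in $\Gamma$.

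Take the first round in which one of these types receives the slope $\gamma$. Let $Y$ be the trap of that round, and let $Y'$ be the set of its types with final slope $\gamma$. By the choice of the round, every edge of the trap that leaves $Y'$ leads to a type with final slope greater than $\gamma$. All cycles in $Y'$ have $dx=0$, so for them (T2) does not depend on the slope. Thus $Y'$ is a $\gamma^+$-trap, contrary to (8).

A cycle with $dx\ne0$ visits every residue modulo $P$, and at most $K$ types have residue $0$. Hence there are at most $K$ final slopes other than $-\Lambda$. ∎

For the upper bounds, list all the slopes $\alpha_v$ and $\beta_v$ as $\gamma_0<\dots<\gamma_m$. By Lemmas 10 and 11 we have $m\le3K+1$.

Fix $j<m$, and write $\mu=\gamma_{j+1}$ and $\eta=\Lambda^{-5}$. We define two energy games on the tail graph.

| Game | $\theta_1$ | $\theta_2$ | Targets |
|---|---|---|---|
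| *wide* | $\gamma_j$ | $\mu-\varepsilon/8$ | low types, and types with $\beta_v\le\gamma_j$ |
| *narrow* | $\mu-\varepsilon/4$ | $\mu+\varepsilon/4$ | low types, and $Z_\mu$ |

The arena of each game consists of its targets and the high types with $\alpha_v\le\gamma_j$. Every type outside the arena is high and has $\alpha_v\ge\mu$.

A target has only a loop of weight $(0,0)$. Every other edge $e$ within the arena has weight
$$\bigl(\ell_{\theta_1}(e),\ \ell_{\theta_2}(e)-\eta\cdot\mathrm{odd}(e)\bigr),$$
where $\mathrm{odd}(e)$ is $1$ if $e$ leaves an odd state and $0$ otherwise.

At a non-target type $v$, Eve can always stay in the arena and Adam cannot leave it. Otherwise $\{v\}$ would be a $\mu$-trap, contrary to (8). Adam's dead ends have value $0$ and are therefore low. So the two games are well defined.

**Lemma 12.** *Eve wins both energy games from every vertex, with credit $c$ in both coordinates.*

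*Proof.* The weights can be scaled to integers of absolute value at most $\Lambda^9$. By Fact B, with a suitable absolute constant $\kappa$, it suffices to show that she wins with some credit.

Suppose she does not. Fix a memoryless winning strategy of Adam, and let $Y$ be a reachable bottom strongly connected component of the resulting graph. No nonempty closed walk in $Y$ has weight $\ge(0,0)$. In particular, $Y$ contains no target and satisfies the second part of (T2).

No convex combination of the weights $(a,b)$ of simple cycles in $Y$ is positive in both coordinates. Otherwise we could iterate these cycles and join them into a closed walk of positive weight. By separation, there is $\lambda\in[0,1]$ with $(1-\lambda)a+\lambda b\le0$ for all simple cycles.

We may assume $\lambda>0$. Indeed, if $\lambda=0$ works, then every cycle with $a=0$ has $b<0$, so a small positive $\lambda$ works too. With $\theta=\theta_1+\lambda(\theta_2-\theta_1)$, every simple cycle $\pi$ in $Y$ satisfies
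$$\ell_\theta(\pi)\le\lambda\eta\Lambda. \tag{9}$$

*The narrow game.* By (9) we have $\ell_\mu(\pi)\le\eta\Lambda+\varepsilon\Lambda/4<1/\Lambda$, and hence $\ell_\mu(\pi)\le0$. So $Y$ is a $\mu$-trap by (a), contrary to (8).

*The wide game.* Let $\gamma$ be the least element of $\Gamma$ with $\gamma>\gamma_j$ and $\gamma\ge\theta-\eta\Lambda$. Then $\gamma\le\mu$. We apply (9) to a simple cycle $\pi$ in $Y$.

- If $dx=0$, then $dy<1$, so $dy\le0$.
- If $dx<0$, its slope is at least $\theta-\lambda\eta\Lambda$, which exceeds $\gamma_j$. So its slope is at least $\gamma$.
- If $dx>0$, its slope is at most $\theta+\eta\Lambda$, which is less than both $\gamma+\varepsilon$ and $\mu$. So its slope is at most $\gamma$ and less than $\mu$.

In every case $\ell_\gamma(\pi)\le0$. Since $Y$ contains no target, we have $\beta_v\ge\mu$ on $Y$. Thus $Y$ is a $\gamma$-trap, by (a) if $\gamma<\mu$ and by (b) if $\gamma=\mu$. This again contradicts (8). ∎

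**Lemma 13.** *For every high type $v$ and $0\le x\le R$ we have $|\ell_{\alpha_v}(v,x)|\le2D$.*

*Proof.* Let $X_j=\Lambda^{5j}R$, so that $c\le X_j\le M/\Lambda^2$. We prove the following claim by downward induction on $j$.

> If $v$ is high, $\alpha_v\le\gamma_j$ and $x\le X_j$, then Eve wins from every configuration at $(v,x)$ whose $\gamma_j$-level is at least $2c$.

Together with Lemma 11 and $D\ge3c$, the claim gives the lemma. For $j=m$ it follows from (2).

Let $j<m$ and $X'=\Lambda^4X_j$. Eve uses her strategy for the wide game until $x=X'$, and then her strategy for the narrow game until $x=3X'$. As soon as $y\ge f$, she switches to a winning strategy.

Each phase starts with $\theta_1$-level at least $2c$, as we check below. By Lemma 12, that level then remains at least $c$. Since $x\le M/\Lambda^2$, we have $y\ge G+c-\Lambda x>0$ throughout.

Moreover, $y\ge f$ holds whenever the play reaches column $0$ or a target:

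- In column $0$ we have $y\ge G$.
- At a low type we use (5).
- At a type with $\beta_v\le\gamma_j$ in the wide phase we use (2).
- At a type in $Z_\mu$ in the narrow phase, $y<f(v,x)$ would give $\ell_{\mu-\varepsilon}(v,x)\ge c$ and $\ell_\mu(v,x)\ge c-\varepsilon x/4>\Delta-M$. This contradicts (7).

Suppose that a phase lasts forever. If odd states occurred infinitely often, the second coordinate of the energy game would force $y\to\infty$ with $x$ bounded, and she would have switched. So they occur finitely often, and Eve wins.

It remains to check the ends of the phases. In the wide phase the $\theta_2$-level is always at least $c-2\Lambda X_j$. At $x=X'$ the $(\mu-\varepsilon/4)$-level is therefore at least
$$c-2\Lambda X_j+\varepsilon X'/8\ \ge\ 2c .$$
In the narrow phase the $\theta_2$-level is then always at least $c-\varepsilon X'/2$. At $x=3X'\le X_{j+1}$ the $\mu$-level is therefore at least $c+\varepsilon X'/4\ge2c$, and the induction hypothesis applies. ∎

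### 4.5 Proof of Theorem 7

Let $x_*=5\Lambda^2D$, so that $\varepsilon x_*=5D$. Let $\alpha$ denote the slope of some high type. By (5) and Lemma 13,
$$x_*\le x\le R\ \text{ and }\ \ell_\alpha(v,x)\ge-2D-\Lambda\ \Longrightarrow\ v\text{ is high and }\alpha_v\ge\alpha. \tag{10}$$

Let $\mathcal T_0$ be the graph $\mathcal T$ of Lemma 4 without the low positions in columns $x\le R$. Call a path *even* if it avoids odd states. The *summary* of a column $x$ is the set of pairs $(q,q')$ such that $\mathcal T_0$ has an even path from $(q,x)$ to $(q',x+1)$ that stays in columns $\le x$ until its last step.

**Lemma 14.** *There are multiples $x_1<x_2$ of $P$ in $[x_*,R-2]$ that have the same summary and satisfy*
$$\ell_{\alpha_v}(v,x_1+i)=\ell_{\alpha_v}(v,x_2+i)$$
*for $i=0,1$ and all high types $v$ occurring in these columns.*

*Proof.* For each high type, consider the running maximum of $\ell_{\alpha_v}(v,x)$ from column $x_*$ onwards. By Lemma 13 it increases at most $4D\Lambda$ times up to column $R$.

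The interval $[x_*,R-2]$ contains $4D\Lambda^2+2$ consecutive blocks of length $B/\Lambda^3$. So in some block other than the first, none of the running maxima increases.

Lemma 9 applies at all high positions in $[x_*,R]$, because $\varepsilon x_*-2D\ge\Delta$. In that block, every level is therefore within $\Delta$ of its running maximum. Hence the summary and the levels in two adjacent columns have at most $2^{K^2}(\Delta\Lambda+1)^{2K}$ possibilities. The block contains more multiples of $P$ than that. ∎

The bound on $x_2$ is linear in $D$. This is what keeps $D_{6K+5}$ singly exponential.

Let $t=x_2-x_1$. For $k\ge0$ we insert $k$ further copies of the columns $(x_1,x_2]$. Formally, the *shadow* of a column $x$ is
$$\hat x=\begin{cases}x&\text{if }x\le x_2,\\ \text{the element of }(x_1,x_2]\text{ congruent to }x\text{ modulo }t&\text{if }x_2<x\le x_2+kt,\\ x-kt&\text{if }x>x_2+kt.\end{cases}$$
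The graph $\mathcal T_k$ has a vertex $(q,x)$ whenever $(q,\hat x)$ belongs to $\mathcal T_0$. That vertex has the same outgoing transitions as $(q,\hat x)$.

**Lemma 15.** *No graph $\mathcal T_k$ has an infinite even path.*

*Proof.* For $k=0$ this is Lemma 4. Let $k>0$. An infinite even path in $\mathcal T_k$ cannot eventually stay in the columns $\le x_2$, because these are the same as in $\mathcal T_0$. So it visits the columns $>x_2$ infinitely often.

Shift its parts in those columns to the left by $t$. Replace each excursion into the columns $\le x_2$ by an even excursion into the columns $\le x_1$ with the same entry and exit states. These excursions exist because the two summaries agree. The result is an infinite even path in $\mathcal T_{k-1}$. ∎

By (2) and (6), we can choose $k$ so large that, for every slope $\alpha$ of a high type and all $x\ge kt$,
$$\ell_\alpha(v,x)\ge-D-1\ \text{ if }v\notin Z_\alpha,\qquad \ell_\alpha(v,x)>2D+\Lambda\ \text{ if }\beta_v>\alpha. \tag{11}$$

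Take a position $z_0$ of value $G$ in a column $x<P$. Let Eve follow a winning strategy from $(z_0,G)$. At a position $(q,x)$, let Adam use the transition that $\sigma$ chooses at the shadow position $(q,\hat x)$. When $x\ge x_1$, let $\alpha$ be the slope of the type at the most recent visit to column $x_1$. We show the following invariant.

- If $x\le x_1$, the position is high and $y=f$.
- If $x\ge x_1$, the $\alpha$-level of the shadow lies in $[-2D,2D]$. The $\alpha$-level of the actual configuration is at least $-2D$ and at most that of the shadow.

In column $x_1$, the first statement implies the second, by Lemma 13.

Under the invariant, the shadow belongs to $\mathcal T_0$ and has positive value. For $\hat x\le R$ this follows from (5) and (10). For $\hat x>R$, a shadow of value $0$ would give $G+\alpha\hat x\le2D$, and so $\alpha<0$. Then $y\le\alpha kt<0$, which is impossible. In particular, Adam's move is always defined.

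Consider a step that leads to column $x'$. Apply the same transition to the shadow, obtaining a position $z'$ in a column $\xi$. Its value is finite, because the actual play is winning for Eve. By (1) and the choice of $\sigma$, the value of $z'$ is at least the old value of the shadow plus $dy$. Equality holds exactly when the step from the shadow is tight.

*Case $x'\le x_1$.* Here the shadow is the actual position. Before the step $y\le f$, and after it $y\ge f$. So the step is tight, $y=f$ holds, and the new position is high.

In the remaining cases, $z'$ has a type $v'$ and satisfies $\ell_\alpha(z')\ge-2D-\Lambda$. The new actual $\alpha$-level is at most $\min(\ell_\alpha(z'),\,2D+\Lambda)$. It is at least $\ell_\alpha(v',x')$, because Eve is winning.

*Case $x'>x_1$ and $\xi\le R$.* By (10), $v'$ is high and $\alpha_{v'}\ge\alpha$. If $\alpha_{v'}>\alpha$, then Lemma 11 gives $\ell_\alpha(v',x')\ge3D$, which is too large. So $\alpha_{v'}=\alpha$. By Lemma 14, the new shadow has the same level as $z'$. Lemmas 11 and 13 now give the invariant.

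*Case $x'>x_1$ and $\xi>R$.* Here $x'=\xi+kt$, and $z'$ is the new shadow. We have $\ell_{\alpha-\varepsilon}(z')\ge\Delta$ and $\ell_\alpha(z')>\Delta-M$. So $v'\notin Z_\alpha$ by (7). By (11), the actual level is at least $-D-1$, and hence so is $\ell_\alpha(z')$. Also by (11), we have $\beta_{v'}\le\alpha$. Then (2) gives $\ell_\alpha(z')\le\Lambda\le2D$.

This proves the invariant. Neither player gets stuck, so the play is infinite.

Consider the level of the shadow minus the actual level, taken to be $0$ when $x\le x_1$. This difference lies in $[0,4D]$. Tight steps leave it unchanged, and every other step increases it by at least one. So from some point on all steps are tight, and the play follows a path of $\mathcal T_k$.

By Lemma 15, the play visits odd states infinitely often. But Eve followed a winning strategy. This contradiction shows that $G<D_{6K+5}$. ∎

## 5. Characterizing Simulation Preorder

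### 5.1 Periodicity

Put $H=G+\Lambda$. By Theorem 7 and (2), we have $H\le2^{\mathrm{poly}(K)}$ and $|f(v,x)-\beta_vx|\le H$. The symbols $x_1$ and $t$ now take new values.

**Lemma 16.** *There are $x_1,t\le2^{\mathrm{poly}(K)}$, with $x_1>3\Lambda^2H$ and $t$ a positive multiple of $P$, such that $f(v,x+t)=f(v,x)+\beta_vt$ for all $v\in V$ and $x\ge x_1$.*

*Proof.* By Lemma 10, the number $P$ and the denominators of all $\beta_v$ have a common multiple $t_0\le\Lambda^{2K+2}$. Consider the columns beyond $3\Lambda^2H$ that are divisible by $t_0$. In these columns the vector of the numbers $f(v,x)-\beta_vx$ takes at most $(2H+1)^K$ values. This gives $x_1$ and $t$ for which the equation holds at $x=x_1$.

Suppose that it fails at some $(v,x)$, and let $\beta=\beta_v$. Then there are two configurations of type $v$, in columns $x$ and $x+t$, that have the same value of $y-\beta x$, and such that one is winning for Eve and the other for Adam. Run the two winning strategies side by side, using each chosen edge in both plays, until the left play reaches column $x_1$.

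While the current type has slope $\beta$, the common value of $y-\beta x$ lies in $[-H,H]$. One step changes it by at most $\Lambda$, and $\varepsilon x_1>2H+\Lambda$. So a step to a type of larger slope would make Eve's configuration losing for her. A step to a type of smaller slope would make Adam's losing for him. Hence the slope remains $\beta$.

The counter $y$ of Adam's play cannot become negative. That would require $\beta=0$, and then both plays have the same $y$. The two plays cannot be infinite either, because they visit the same states and have different winners.

So they reach columns $x_1$ and $x_1+t$. There the equation shows that they have the same winner, a contradiction. ∎

### 5.2 A PSPACE Procedure

We return to the original numbering of the columns. Let $W=2^{\mathrm{poly}(K)}$ bound $x_1$, $t$ and all finite values up to column $x_1+2t$.

For a labelling $h$ of positions by elements of $\mathbb N\cup\{\infty\}$, say that a step $z\to z'$ *respects* $h$ if

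- in kind I, $h(z')\le h(z)+dy$, or, for an $\omega$-step, $h(z')<\infty$;
- in kind II, $h(z')\ge h(z)+dy$.

The algorithm enumerates all *seeds*. A seed consists of positive numbers $x_1,t\le W$ and a vector $b\in(\{0,\dots,W\}\cup\{\infty\})^K$, which is intended to list the values in column $X=x_1+2t$. From each seed it constructs a candidate for $f$ and then verifies it.

**Constructing the candidate.** A labelling $h$ of the columns $0,\dots,X$, with values in $\{0,\dots,W\}\cup\{\infty\}$, is *valid* if it equals $b$ in column $X$ and satisfies the following conditions in all earlier columns.

- *Kind I.* At a position with finite label, all steps respect $h$ if the position is Adam's, and some step respects $h$ if it is Eve's.
- *Kind II.* At Eve's positions with positive label, all steps respect $h$. At Adam's positions with positive label, some step respects $h$ and leads to a position of Eve, to column $X$, or to a position of smaller rank. Ranks are auxiliary labels of size at most $K(X+1)$.

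Discard the seed if it has no valid labelling. Otherwise let $g$ be the pointwise minimum of the valid labellings in kind I, and their pointwise maximum in kind II.

A valid labelling can be guessed column by column, keeping three columns in memory. By Savitch's theorem, each value of $g$ is computable in polynomial space.

For the correct seed we have $g=f$. Indeed, $f$ itself is valid, with shortest distances as ranks. Conversely, every valid labelling gives Duplicator a strategy that preserves $y\ge h$ in kind I, or $y<h$ in kind II, and that wins or reaches column $X$. So every valid labelling is $\ge f$ in kind I and $\le f$ in kind II.

For $x_1\le x<x_1+t$, let $d(q,x)=g(q,x+t)-g(q,x)$, with $d=0$ if both values are infinite. Discard the seed if exactly one of them is infinite or if $d<0$. Extend $d$ periodically.

The *candidate* $h$ agrees with $g$ on the columns before $x_1+t$, and continues by $h(q,x+t)=h(q,x)+d(q,x)$. By Lemma 16, the correct seed gives $h=f$.

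**Verifying the candidate.** Call a step *good* if it respects $h$ and, in case it starts beyond column $x_1$, so do all its translates by multiples of $t$ that start beyond column $x_1$. This is decided by inspecting the first translate and comparing the increments $d$.

For $h=f$ and the correct seed, every step that respects $h$ is good. The reason is that beyond column $x_1$, the values of neighbouring positions with different slopes differ by more than one, in the order of their slopes.

*Kind I.* We check that, at each position with finite $h$, all steps are good if the position is Adam's, and some step is good if it is Eve's. By periodicity it suffices to check the columns up to $x_1+t$. If the check succeeds, Eve can preserve $y\ge h$ forever, so $f\le h$. The correct candidate passes.

*Kind II.* Call a position *active* if $h>0$, or if it lies beyond column $x_1$ and $d>0$. We check that all steps from Eve's active positions are good. We also check that each active position $z$ of Adam satisfies one of the following conditions.

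1. A path of good steps of Adam leads from $z$ to a position of Eve or to the column left of $z$.
2. Paths of Adam's steps that never pass to the left of $z$ reach infinitely many positions of Eve with $d>0$.

Beyond column $x_1$, these conditions are invariant under translation by $t$. So it again suffices to check the columns up to $x_1+t$.

Suppose that the check succeeds, and let $0\le y<h(z)$ at a position $z$ of Adam. By induction on the column, he can reach a position of Eve at which $y<h$. Her steps preserve this inequality. So he wins, and $h\le f$.

The correct candidate passes. Its active positions are those with $f>0$, and Eve's steps from them respect $f$. At a position $z$ of Adam, $f(z)$ is the supremum of $f$ over the positions of Eve that he can reach by his own steps.

- If the supremum is attained, $f$ is constant along a path that attains it. This gives condition 1.
- Otherwise he can reach infinitely many positions of Eve with positive slope. If condition 2 fails, infinitely many of them are reached through one position in the column left of $z$. That position has value $\infty$, and so does every position on the way to it. This gives condition 1.

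Finally we bound the cost of the two conditions. For $z$ in column $x$, condition 2 holds iff one position of the required form is reachable, by such a path, beyond column $x+x_1+(K+2)t$. Indeed, among the last visits to the columns $x+x_1+it$, for $1\le i\le K+1$, two have the same state. The segment between them can be iterated, which shifts the end of the path by multiples of $t$.

Both conditions are thus reachability questions in an OCA with exponentially many states, whose transitions are computable in polynomial space. Since OCA reachability is in NL, they are decidable in polynomial space.

**Proof of Theorems 1 and 2.** Apply Lemma 3. The bounds and the periodicity in Theorem 2 follow from (2), Theorem 7 and Lemma 16.

The function $f$ is the least accepted candidate in kind I and the greatest accepted candidate in kind II. Seeds have polynomial size, and a candidate can be evaluated in polynomial space at any column given in binary. So $f(q,x)$ is computable in polynomial space, and comparing it with $y$ decides the simulation problem.

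Two candidates that agree up to column $W+2W^2$ agree everywhere, because they have a common period of at most $W^2$. We can therefore find an accepted seed whose candidate is $f$, and print its description, in polynomial space. Hardness is from [Srb09]. ∎

## 6. Conclusion

Strong and weak simulation between one-counter systems are PSPACE-complete whenever at least one system has no zero tests, and the relations are effectively semilinear. The main step was an exponential bound on the finite thresholds at small counter values.

The result also settles the case of binary updates. Replace each update in the threshold game by a chain of unit steps of the same player. The game grows exponentially, so all four mixed problems are in EXPSPACE. They are EXPSPACE-complete by the lower bound of [JOS23].

We have not optimized the polynomials in the exponents. We also leave open fair simulation and, more generally, arbitrary parity conditions. Our proof would first need a version of Fact A for those conditions.

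## References

- **[AAH+14]** P. A. Abdulla, M. F. Atig, P. Hofman, R. Mayr, K. Narayan Kumar, P. Totzke. Infinite-state energy games. CSL-LICS 2014. arXiv:1405.0628.
- **[AČ98]** P. A. Abdulla, K. Čerāns. Simulation is decidable for one-counter nets. CONCUR 1998.
- **[BJK10]** T. Brázdil, P. Jančar, A. Kučera. Reachability games on extended vector addition systems with states. ICALP 2010. arXiv:1002.2557.
- **[CCH+19]** D. Chistikov, W. Czerwiński, P. Hofman, M. Pilipczuk, M. Wehar. Shortest paths in one-counter systems. LMCS 15(1), 2019. arXiv:1510.05460.
- **[CV13]** K. Chatterjee, Y. Velner. Hyperplane separation technique for multidimensional mean-payoff games. CONCUR 2013.
- **[HLMT16]** P. Hofman, S. Lasota, R. Mayr, P. Totzke. Simulation problems over one-counter nets. LMCS 12(1:6), 2016. arXiv:1602.00476.
- **[HMT13]** P. Hofman, R. Mayr, P. Totzke. Decidability of weak simulation on one-counter nets. LICS 2013. arXiv:1304.4104.
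- **[JLS15]** M. Jurdziński, R. Lazić, S. Schmitz. Fixed-dimensional energy games are in pseudo-polynomial time. ICALP 2015. arXiv:1502.06875.
- **[JMS99]** P. Jančar, F. Moller, Z. Sawa. Simulation problems for one-counter machines. SOFSEM 1999.
- **[JOS23]** P. Jančar, P. Osička, Z. Sawa. Countdown games, and simulation on (succinct) one-counter nets. LMCS 19(1:11), 2023. arXiv:2008.11753.
- **[Rac78]** C. Rackoff. The covering and boundedness problems for vector addition systems. Theoretical Computer Science 6, 1978.
- **[Srb09]** J. Srba. Beyond language equivalence on visibly pushdown automata. LMCS 5(1), 2009.
- **[VCD+15]** Y. Velner, K. Chatterjee, L. Doyen, T. A. Henzinger, A. Rabinovich, J.-F. Raskin. The complexity of multi-mean-payoff and multi-energy games. Information and Computation 241, 2015. arXiv:1209.3234.
- **[Zie98]** W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. Theoretical Computer Science 200, 1998.
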